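\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\ft}{\mathfrak t}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)_{3}}
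\allowdisplaybreaks

\title[The error term in the cubic first moment]{The error term in the first moment of
primitive cubic Dirichlet \(L\)-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Z. Hong showed under the generalized Riemann hypothesis that the smoothed
first moment of primitive cubic Dirichlet \(L\)-functions has main terms of
orders \(Q\) and \(Q^{5/6}\), with error \(O(Q^{23/28+\eps})\). We prove an
asymptotic formula with error \(O(Q^{15/22+\eps})\) unconditionally, and with
error \(O(Q^{5/8+\eps})\) under the Lindel\"of hypothesis for cubic Hecke
\(L\)-functions over \(\Q(\sqrt{-3})\). The formula contains a third main
term, of order \(Q^{3/4}\). We evaluate its coefficient and show that it is
positive.
\end{abstract}
\maketitle

\section{Introduction}

Fix a smooth function \(\Phi\) with compact support in \((0,\infty)\), and let
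\(\widehat\Phi(s)=\int_0^\infty\Phi(x)x^{s-1}\,dx\). This paper is about the
behavior as \(Q\to\infty\) of
\[
\mathcal M(Q)=\sum_{(q,3)=1}\ \sideset{}{^*}\sum_{\substack{\chi\bmod q\\ \chi^3=\chi_0}}
L\left(\frac12,\chi\right)\Phi\left(\frac qQ\right),
\]
where \(\chi\) runs over primitive Dirichlet characters of exact order \(3\).

S. Baier and M. P. Young \cite{BY} found the main term, of order \(Q\), with
error \(O(Q^{37/38+\eps})\). P. Gao and L. Zhao \cite{GZ} obtained the exponent
\(\frac78\) under the generalized Lindel\"of hypothesis. Assuming the
generalized Riemann hypothesis (GRH), Z. Hong \cite{Hong} reached the exponent
\(\frac{23}{28}\), which is small enough to reveal a second term of order
\(Q^{5/6}\).

For cubic Hecke characters over fields containing the cube roots of unity,
secondary terms are known unconditionally, by work of M. H. Hamdar
\cite{Hamdar}, of A. Diaconu, B. Ion, V. Pa\c{s}ol, and A. A. Popa \cite{DIPP},
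and of A. de Faveri \cite{deFaveri}. These results do not cover Dirichlet
characters. For quartic Dirichlet characters, Hong \cite{Hong4} has recently
found under GRH a term of order \(Q^{3/4}\log Q\). It comes from the meeting
of two polar lines of a double Dirichlet series. One of them, \(2s+w=2\), is
also the source of our third term.

Let \(\omega=e^{2\pi i/3}\), \(\lambda=\sqrt{-3}\) and \(K=\Q(\omega)\).
By \emph{the Lindel\"of hypothesis} we mean the bound
\(L(\frac12+it,\psi)\ll_\eps(N(\mathfrak f)(1+|t|))^\eps\) for the Hecke
characters \(\psi\) of \(K\) with \(\psi^3=1\), where \(\mathfrak f\) is the
conductor. It follows from GRH. For a prime \(p\ne3\) put \(a=p^{-1/4}\) and
\begin{equation}\label{eq:Up}
\begin{aligned}
U_p={}&(1-a^4)(1+a^4-a^6-a^8)&&\text{if }p\equiv2\ (3),\\
U_p={}&(1-a^2)(1-a^3)^2(1-a^4)\biggl\{\frac{a^4+a^6}{1-a^6}
+\frac{(1+a+a^2)^2}{3}\Bigl(\frac1{1-a^6}+2a^3\Bigr)\\
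&\qquad\qquad+\frac{2(1+a^3+a^6)}{3(1+a+a^2)}\Bigl(\frac1{1-a^6}-a^3\Bigr)\biggr\}
&&\text{if }p\equiv1\ (3).
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:main}
Let \(\theta=\frac{15}{22}\). For every \(\eps>0\) we have, unconditionally,
\begin{equation}\label{eq:main}
\mathcal M(Q)=C_3\widehat\Phi(1)Q+C_3'\widehat\Phi\left(\tfrac56\right)Q^{\frac56}
+C_3''\widehat\Phi\left(\tfrac34\right)Q^{\frac34}+O_{\Phi,\eps}\left(Q^{\theta+\eps}\right).
\end{equation}
Under the Lindel\"of hypothesis, \eqref{eq:main} holds with \(\theta=\frac58\).
The coefficients are
\begin{align*}
C_3&=\frac{2\pi\zeta(\frac32)}{9\sqrt3}
\prod_{p\equiv1\,(3)}(1-p^{-1})^2(1+2p^{-1}-2p^{-\frac52})\prod_{p\equiv2\,(3)}(1-p^{-2}),\\
C_3'&=\frac{(2\pi)^{\frac53}\zeta(\frac32)\zeta(\frac56)(1-3^{-\frac53})}
{8\cdot3^{\frac32}\Gamma(\frac23)\zeta_K(2)}
\prod_{p\equiv1\,(3)}\frac{(1-p^{-\frac56})(1+2p^{-1}+p^{-\frac56}-2p^{-\frac52})}{(1+p^{-1})^2}
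\prod_{p\equiv2\,(3)}\frac{1-p^{-\frac53}}{1+p^{-2}},\\
C_3''&=\frac{\sqrt{2\pi}\,\Gamma(\frac14)}{3^{\frac{13}4}\Gamma(\frac34)}\cdot
\frac{(1-3^{-\frac12})(4+3^{\frac34}+4\sqrt3)}{1+3^{-\frac34}}\,
\zeta\left(\tfrac12\right)\zeta_K\left(\tfrac34\right)\prod_{p\ne3}U_p .
\end{align*}
All the products converge absolutely, and \(C_3''>0\).
\end{theorem}

The constants \(C_3\) and \(C_3'\) are those of \cite[Theorem 1.1]{Hong}. That
theorem therefore holds without GRH, and its error term has exact order
\(Q^{3/4}\) whenever \(\widehat\Phi(\frac34)\ne0\). For comparison,
\(\frac{23}{28}=0.821\ldots\), \(\frac{15}{22}=0.681\ldots\) and
\(\frac58=0.625\). It is natural to expect \eqref{eq:main} with
\(\theta=\frac12\). We do not prove this, even under GRH;
Remark~\ref{rem:limit} says what is missing.

We write the generating series of the moment as a sum, over three sieve
variables \(q,r,b\), of double Dirichlet series which continue to
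\(\mathbb C^2\). Sieving such a series back to the family of interest is the
method of A. Diaconu and I. Whitehead \cite{DW} and of \cite{DIPP}. Double
Dirichlet series that mix \(\Q\) and \(K\) were studied by A. Diaconu and
Y. Tian \cite{DT}, and sums of metaplectic Fourier coefficients over rational
indices go back to S. J. Patterson \cite{Pat2}. Our untwisted series is of this
kind, with correction factors modeled on those of \cite{DIPP}.

Three further ingredients give the exponents. First, we choose the twists so
that they diagonalize both the Hecke and the metaplectic functional equations
at every prime other than \(3\). Each twisted series then has an exact
conductor, equal to \(q^3r^4b^6\). Second, we deduce a large sieve inequality
for cubic Dirichlet characters from M. P. Young's large sieve for rational
numbers \cite{Young}. It gives cancellation in \(r\). Third, we bound the
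twisted series on the central line. Unconditionally, this is done by
restricting a metaplectic Eisenstein series to a horocycle. Under the
Lindel\"of hypothesis we use the metaplectic functional equation and average
over \(q\). No information about zeros of \(L\)-functions is needed.

Section~\ref{sec:prelim} contains the estimates for character sums and for
Kubota's series. In Section~\ref{sec:proof} we construct and bound the twisted
series and continue the generating series. The three residues are computed in
Section~\ref{sec:residues}.

\section{Preliminaries}\label{sec:prelim}

The letter \(p\) denotes a rational prime other than \(3\), and
\(\delta=\pm1\) is defined by \(p\equiv\delta\pmod3\). A superscript \((k)\) on
an \(L\)-function removes the Euler factors at the primes dividing \(k\). The
number \(\eps>0\) is small and fixed, and \(A\) is an absolute constant which
may change from line to line. We write \(q\sim D\) for \(D\le q<2D\).

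\subsection{Residue symbols}

An element of \(\Z[\omega]\) is primary if it is \(1\) modulo \(3\), and
\(\varpi\) denotes a primary prime. For primary \(c\) and \(m\in\Z\) put
\(\chi_c(m)=\leg mc\). Let \(\cN\) be the set of primary \(n\) with \(N(n)\)
squarefree. By \cite[Lemma 2.1]{BY}, the \(\chi_n\) with \(n\in\cN\) are
exactly the primitive characters with \(\chi^3=\chi_0\) and conductor prime to
\(3\), and the conductor is \(N(n)\). We use cubic reciprocity freely, together
with the facts that \(\chi_{\bar c}=\bar\chi_c\), that \(\leg ab=1\) for
coprime rational \(a,b\), and that \(\leg{\bar n}n=1\) for \(n\in\cN\).

Let \(\mathcal X\) be the group of the three primitive Dirichlet characters
\(\rho\) of conductor \(1\) or \(9\) whose order divides \(3\). The characters
of the group of primary classes modulo \(9\) are
\begin{equation}\label{eq:Psi}
\Psi(c)=\rho(N(c))\chi_c(3)^j\qquad(\rho\in\mathcal X,\ j=0,1,2).
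\end{equation}

For cubefree \(m\ge1\), let \(\psi_m\) be the Hecke character
\((c)\mapsto\chi_c(m)\), and let \(m_*=\prod_{p\mid m}p\) (recall that
\(p\ne3\)). The primitive \(L\)-function of \(\psi_m\) is \(\zeta_K\) if
\(m=1\), and otherwise it is \(\zeta_F/\zeta\) with \(F=\Q(m^{1/3})\).
Dedekind's formula for the discriminant of \(F\) gives
\begin{equation}\label{eq:heckeFE}
\begin{gathered}
L^{(3)}(s,\psi_m)=\gamma_m(s)\,m_*^{1-2s}L^{(3)}(1-s,\psi_m),\\
\gamma_m(s)=\Bigl(\frac{\sqrt3}{2\pi}\Bigr)^{1-2s}\frac{\Gamma(1-s)}{\Gamma(s)}\times
\begin{cases}
(1-3^{-s})/(1-3^{s-1}),&m\equiv\pm1\pmod9,\\
3^{1-2s},&m\equiv\pm2,\pm4\pmod9,\\
9^{1-2s},&3\mid m.
\end{cases}
\end{gathered}
\end{equation}

\subsection{Gauss sums}

Put \(\check e(x)=\exp(2\pi i\Tr x)\) and, for primary \(c\),
\[
g(\nu,c)=\sum_{a\bmod c}\leg ac\check e\left(\frac{\nu a}c\right),
\qquad\tilde g(c)=\frac{g(1,c)}{N(c)^{1/2}}.
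\]
For \(n\in\cN\), the Gauss sum of the Dirichlet character \(\chi_n\) is
\(g(1,n)\); see \cite[Section 2.2]{BY}. We have
\(\tilde g(cc')=\overline{\leg c{c'}}\tilde g(c)\tilde g(c')\) for coprime
\(c,c'\), and \(\tilde g(\bar c)=\overline{\tilde g(c)}\). Also
\(\tilde g(r)=1\) for squarefree rational \(r\); see \cite[Section 2.2]{Hong}.

With \(N=N(\varpi)\), define
\[
G_\varpi(k,l)=\begin{cases}
1,&l=0,\\
N^l(1-N^{-1}),&0<l\le k,\ 3\mid l,\\
-N^k,&l=k+1,\ 3\mid l,\\
N^{k+1/2},&l=k+1,\ 3\nmid l,\\
0,&\text{otherwise}.
\end{cases}
\]
Then \(g(\varpi^k,\varpi^l)\) equals \(G_\varpi(k,l)\) times \(1\),
\(\tilde g(\varpi)\) or \(\overline{\tilde g(\varpi)}\), according as
\(l\equiv0,1,2\pmod3\).

\begin{lemma}\label{lem:gauss}
Let \(m\ge1\) be prime to \(3\), let \(c\) be primary, and let \(n\in\cN\) be
the product of the primes \(\varpi\) with
\(\ord_\varpi c-\ord_{\bar\varpi}c\equiv1\pmod3\). Then
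\(\chi_c(3)=\chi_n(3)\) and
\[
g(m,c)=\tilde g(n)\prod_{p\nmid N(n)}\bar\chi_n(p)^{\ord_pm+l_p}
\prod_\varpi G_\varpi(\ord_\varpi m,\ord_\varpi c),
\]
where \(l_p\) is the order of \(c\) at any prime above \(p\).
\end{lemma}

\begin{proof}
The first claim holds because \(\chi_c\) is induced by \(\chi_n\). For the
second we may assume that no \(G_\varpi\) vanishes. Let \(c_i\) be the product
of the \(\varpi\) with \(\ord_\varpi c\equiv i\pmod 3\), for \(i=1,2\). At
these primes \(\ord_\varpi c=\ord_\varpi m+1\). If \(m'\) is the part of \(m\)
prime to \(c_1c_2\), the Chinese remainder theorem gives
\[
g(m,c)=\tilde g(c_1)\overline{\tilde g(c_2)}\,\overline{\leg{m'}{c_1}}\leg{m'}{c_2}
\prod_\varpi G_\varpi(\ord_\varpi m,\ord_\varpi c).
\]
As \(m\) is rational, \(c_1\) is prime to \(\bar c_2\). Write \(c_i=r_in_i\)
with \(r_i\) rational and \(n_i\in\cN\), so that \(n=n_1\bar n_2\). Up to cubes
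\(m'=\bar n_2m''\), where \(m''\) is the part of \(m\) prime to \(N(c_1c_2)\).
The factor in front of the product is therefore
\[
\tilde g(n_1)\bar\chi_{n_1}(r_1)\cdot\tilde g(\bar n_2)\chi_{n_2}(r_2)\cdot
\overline{\leg{\bar n_2}{n_1}}\bar\chi_{\bar n_2}(r_1)\cdot\bar\chi_{n_2}(r_2)\cdot\bar\chi_n(m'')
=\tilde g(n)\bar\chi_n(r_1m'').
\]
Finally, \(\ord_pm+l_p\) is congruent to \(1\), \(0\), \(\ord_pm\) modulo \(3\)
for \(p\) dividing \(r_1\), \(r_2\), \(m''\), respectively.
\end{proof}

\subsection{Estimating character sums and \texorpdfstring{\(L\)}{L}-functions}

\begin{lemma}\label{lem:sieve}
Let \(X,M\ge1\), and let \(a_m\) be supported on squarefree \(m\le M\) prime to
\(3\). Then
\[
\sum_{\substack{n\in\cN\\N(n)\le X}}\Bigl|\sum_ma_m\chi_n(m)\Bigr|^2
\ll_\eps(XM)^\eps\Delta\sum_m|a_m|^2
\]
holds with \textup{(a)} \(\Delta=X^{5/3}+M\), with \textup{(b)}
\(\Delta=X+M^2\), and, under the Lindel\"of hypothesis, with \textup{(c)}
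\(\Delta=X+X^{1/2}M\). Moreover, for \(\rho\in\mathcal X\) we have
unconditionally
\begin{equation}\label{eq:second}
\sum_{n\in\cN,\ N(n)\le X}\left|L\left(\tfrac12,\rho\chi_n\right)\right|^2\ll_\eps X^{1+\eps}.
\end{equation}
\end{lemma}

\begin{proof}
Part (a) is contained in \cite[Theorem 1.4]{BY}. For (c), extend the sum to all
primary \(n\) with the weight \(e^{-N(n)/X}\) and open the square. A pair
\(m_1\ne m_2\) gives a nonprincipal cubic Hecke character, whose weighted sum
is \(O(X^{1/2}M^\eps)\).

For (b) we use \cite[Corollary 1.4]{Young}, which states that
\begin{equation}\label{eq:young}
\sum_{m\le M}\ \sideset{}{^*}\sum_{\chi\bmod m}\Bigl|\sum_{a/b}\alpha_{a/b}\chi(a)\bar\chi(b)\Bigr|^2
\ll(M^2+Y^2)^{1+\eps}\sum_{a/b}|\alpha_{a/b}|^2 .
\end{equation}
Here \(\chi\) runs over all primitive characters, and \(a/b\) over nonzero
reduced fractions with \(|a|,|b|\le Y\). The term \(n=1\) is acceptable. Any
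other \(n=a+b\omega\in\cN\) is determined by the nonzero reduced fraction
\(a/b\), and \(a,b\ll X^{1/2}\).

By reciprocity \(\chi_n(p)=\leg np\), and for \(p\nmid ab\) this equals
\(f_p(ab^{-1})\), where \(f_p(z)=\leg{z+\omega}p\). The character
\(\leg\cdot p\) is nonprincipal, and trivial on \(\mathbb F_p^\times\). So its
sum over \(\mathbb P^1(\mathbb F_p)\) vanishes, and the mean of \(f_p\) on
\(\mathbb F_p^\times\) has modulus at most \(2/(p-1)\). Expanding \(f_p\) in
characters, we get
\[
\chi_n(p)=\sideset{}{^*}\sum_{\chi\bmod p}\hat f_p(\chi)\chi(a)\bar\chi(b)+e_p(n),
\qquad\sum_\chi|\hat f_p(\chi)|^2\le1,
\]
where \(|e_p(n)|\le1\), and \(|e_p(n)|\le2/(p-1)\) if \(p\nmid ab\). Multiply
over \(p\mid m\) and put \(e_k=\prod_{p\mid k}e_p\). Cauchy's inequality and
\eqref{eq:young} give, for any complex \(\beta_n\),
\[
\sum_{m}\Bigl|\sum_n\beta_n\chi_n(m)\Bigr|^2
\ll(M^2+X)^{1+\eps}\sum_n|\beta_n|^2\sum_k\mu^2(k)|e_k(n)|^2 .
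\]
The sum over \(k\) is at most \(\prod_p(1+|e_p(n)|^2)\ll X^\eps\), and (b)
follows by duality.

The approximate functional equation and Mellin inversion reduce
\eqref{eq:second} to the mean square of sums
\(\sum_{m\le X^{1/2+\eps}}a_m\chi_n(m)\) with \(|a_m|\le m^{-1/2}\). Write
\(m=m_0m_1\), where \(m_1\) is the product of the \(p\) dividing \(m\) exactly
once. Apply (b) in \(m_1\) and Minkowski's inequality in \(m_0\), noting that
\(\sum m_0^{-1/2}\ll X^\eps\).
\end{proof}

\subsection{Dirichlet series of Gauss sums}

For \(d\in\cN\), \(\nu\ne0\) and \(\Psi\) as in \eqref{eq:Psi}, put
\[
H_d(\nu,v;\Psi)=\sum_{c\ \mathrm{primary}}\frac{\kappa_d(c)\Psi(c)g(\nu,c)}{N(c)^v},
\qquad\kappa_d(c)=\prod_{\varpi\mid d,\ \varpi\nmid c}\frac{-1}{N(\varpi)},
\]
\[
\mathcal H_d(\nu,v;\Psi)=\zeta_K^{(3)}(3v-2)\prod_{p\mid N(d)}(1-p^{2-3v})\cdot H_d(\nu,v;\Psi).
\]
The series converges absolutely for \(\Re v>\frac32\), and it is even in \(\nu\).

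\begin{lemma}\label{lem:kubota}
For primary \(\nu\), the function \((v-\frac23)(v-\frac43)\mathcal H_d(\nu,v;\Psi)\)
is entire, with polynomial growth in vertical strips, and
\[
\mathcal H_d(\nu,v;\Psi)=N(d^3\nu)^{1-v}(2\pi)^{4v}
\frac{\Gamma(\frac43-v)\Gamma(\frac53-v)}{\Gamma(v-\frac23)\Gamma(v-\frac13)}
\sum_{\Psi'}R_{\Psi,\Psi',\nu}(3^{-v})\,\mathcal H_d(\nu,2-v;\Psi').
\]
The \(R_{\Psi,\Psi',\nu}\) are rational functions. They do not depend on \(d\),
and they depend on \(\nu\) only modulo \(9\).
\end{lemma}

\begin{proof}
For \(d=1\) this is the functional equation of Kubota's Dirichlet series, due
in the cubic case to Patterson \cite{Pat1}. The form above is the case \(n=3\),
\(S=\{\infty,\lambda\}\) of \cite[Theorem 1]{BB}; see also \cite[Section 5]{CG}.

Let \(d=\varpi d'\) and \(p=N(\varpi)\), and let \(H'\) be the part of
\(H_{d'}(\nu)\) with \(\varpi\nmid c\). Then
\(H_d(\nu)=H_{d'}(\nu)-(1+p^{-1})H'\). The sum \(g(\varpi^3\nu,c)\) equals
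\(g(\nu,c)\) if \(\varpi\nmid c\), and it vanishes if \(\ord_\varpi c\in\{1,2\}\).
Also \(g(\varpi^3\nu,\varpi^3c)\) is \(p^3g(\nu,c)\) or \((p^3-p^2)g(\nu,c)\),
according as \(\varpi\mid c\) or not. Hence
\(H_{d'}(\varpi^3\nu)=H'+p^{3-3v}(H_{d'}(\nu)-H'/p)\), and so
\begin{equation}\label{eq:raise}
\mathcal H_d(\nu)=(1+p^{3-3v})\mathcal H_{d'}(\nu)-(1+p^{-1})\mathcal H_{d'}(\varpi^3\nu).
\end{equation}
Since \(\varpi^3\equiv1\pmod9\), the lemma follows by induction.
\end{proof}

By the Phragm\'en--Lindel\"of principle, for rational \(\nu=m\) prime to \(3\)
the entire function in the lemma is
\begin{equation}\label{eq:convex}
\ll m^{\max(1,\,2-2\Re v)+\eps}
\end{equation}
in vertical strips, with polynomial dependence on \(N(d)\) and \(|v|\). The
next lemma is much stronger on average over \(m\). The use of the resolvent in
its proof is classical; compare \cite{CdV}.

\begin{lemma}\label{lem:horocycle}
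Let \(d\in\cN\), let \(h\ge1\) be squarefree and prime to \(3N(d)\), and put
\(\ell=N(d)h\). Let \(k\mid h^2\) be rational, \(\rho\in\mathcal X\),
\(\frac\eps2\le\Re v-1\le2\eps\) and \(\Im v\ne0\). Then, for large \(\Re z\),
\[
\cD(z):=\sum_{m\ge1,\ (m,3)=1}\rho(m)H_d(km,v;\Psi)m^{-z}=\cD_1(z)+\cD_2(z),
\]
where \(\cD_1\) is entire and \(\cD_2\) is holomorphic for \(\Re z>1\). With
\(\mathcal K=h\ell^{A\eps}|v|^A/|\Im v|\), we have
\[
\cD_1(z)\ll_\eps\mathcal Ke^{A|z|}\quad(\tfrac12\le\Re z\le3),\qquad
\cD_2(z)\ll_\eps\mathcal Ke^{A|z|}\ell^{\frac12-\Re z}\quad(1+\eps\le\Re z\le3).
\]
\end{lemma}

\begin{proof}
\emph{An Eisenstein series of level \(9dh\).}
Choose the sign of \(k\) so that it is primary. Given a primary \(c\), factor
\(k=k_1k_2\) into primary elements, with \((k_2,c)=1\) and every prime of
\(k_1\) dividing \(c\). Put
\[
\phi(c,e)=\kappa_d(c)\Psi(k_1c)N(k_1)^{1-v}\,\overline{\leg{k_1c}{k_2}}\leg e{k_1c},
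\qquad\text{so that }|\phi(c,e)|\le|\kappa_d(c)|.
\]
Since \(k\) is cubefree, \(g(k\nu,c')\) vanishes unless \(c'\) has the form
\(k_1c\), and then \(c\) is unique. Thus
\begin{equation}\label{eq:coefficient}
H_d(k\nu,v;\Psi)=\sum_cN(c)^{-v}\sum_{e\bmod c}\phi(c,e)\check e(\nu e/c).
\end{equation}
For \(P=(x,y)\) in hyperbolic space \(\mathbb H^3=\mathbb C\times(0,\infty)\), and at
first for \(\Re v>2\), define
\[
F(P)=\sum_{\substack{c\equiv1,\ e\equiv0\ (3)\\(c,e)=1}}\phi(c,e)V_{c,e}(P)^v,
\qquad V_{c,e}(P)=\frac y{|cx+e|^2+|c|^2y^2}.
\]
By Kubota's theorem \cite{Kub}, sending a matrix with top row \((c,e)\) to
\(\leg ec\) defines a character of the principal congruence subgroup
\(\Gamma(3)\subset\mathrm{SL}_2(\Z[\omega])\). Let
\(\Gamma=\Gamma(9)\cap\Gamma_0(dh)\). Replacing \((c,e)\) by \((c,e)\gamma\),
with \(\gamma\in\Gamma\), does not change \(k_1\), \(\kappa_d(c)\) or
\(\Psi(c)\). It multiplies \(\phi\) by Kubota's character and by
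\(\leg{\gamma_{22}}k\). So \(F\) transforms under a unitary character of \(\Gamma\).

Apply Poisson summation over \(3\Z[\omega]\), whose dual lattice is
\(\lambda^{-3}\Z[\omega]\). As \(\lambda^3\) is a cube, \eqref{eq:coefficient}
shows that the nonconstant terms of \(F\) are
\[
\frac{b_1b_2^{\,v}}{\Gamma(v)}H_d(k\nu,v;\Psi)|\nu|^{v-1}yK_{v-1}(b_3|\nu|y)\,
\check e(\nu x/\lambda^3)\qquad(0\ne\nu\in\Z[\omega]),
\]
with absolute constants \(b_i>0\). Let \(\iota(x)=\Tr(x/\lambda)\), which maps
\(\Z[\omega]\) onto \(\Z\). Averaging over a segment \(x\in x_0+[0,3]\) keeps
only the rational \(\nu=m\), with the factor \(\exp(-2\pi im\iota(x_0)/3)\).
The function \(\rho(m)1_{3\nmid m}\) is even, has period \(9\) and vanishes at
\(0\). Therefore
\[
a(y):=\frac1{\Gamma(v)}\sum_{m\ge1,\ (m,3)=1}\rho(m)H_d(km,v;\Psi)m^{v-1}yK_{v-1}(b_3my)
\]
is a bounded linear combination of nine such averages, with \(x_0\ll1\) and
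\(3\iota(x_0)\in\Z\).

\emph{The mean square of \(F\).}
Let \(F_0\) be the same series with \(V^v\) replaced by \(U(V)V^v\), where \(U\)
is smooth, vanishes on \((0,1]\) and equals \(1\) on \([2,\infty)\). Let
\(\mathcal F\) be the standard fundamental domain of
\(\mathrm{SL}_2(\Z[\omega])\). For \(P\in\mathcal F\) and
\(\gamma\in\mathrm{SL}_2(\Z[\omega])\), at most one term of \(F_0(\gamma P)\) is
nonzero, and for this term \(V=y\) and \(c\) is a unit multiple of \(\gamma_{21}\).
We have
\[
\sum_{\gamma\in\Gamma\backslash\mathrm{SL}_2(\Z[\omega])}|\kappa_d(\gamma_{21})|^2
\ll\prod_{\varpi\mid d}\Bigl(1+\frac1{N(\varpi)}\Bigr)\prod_{\varpi\mid h}(N(\varpi)+1)\ll h^2\ell^\eps.
\]
Let \(\Delta_v=\Delta+v(2-v)\), where \(\Delta\) is the Laplacian. Then
\(\Delta_vF_0(\gamma P)\) is supported in \(1\le y\le2\), and the norm of
\(\Delta_vF_0\) in \(L^2(\Gamma\backslash\mathbb H^3)\) is \(\ll|v|h\ell^\eps\). For
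\(\Re v>2\) the function \(F-F_0\) is bounded, so it is the image of
\(-\Delta_vF_0\) under the resolvent \(\Delta_v^{-1}\). By self-adjointness the
resolvent has norm at most \((2(\Re v-1)|\Im v|)^{-1}\). This continues \(F\),
together with its Fourier expansion, to \(\Re v>1\), \(\Im v\ne0\). For \(v\) as
in the lemma, the norm of \(F\) on the part of \(\Gamma\backslash\mathbb H^3\) where
all \(V_{c,e}\le Y\) is thus \(\ll\mathcal KY^{\Re v-1}\).

\emph{Restriction to a horocycle.}
Let \(\mathcal T\) be the set of points within distance \(1\) of the segment
\((x_0+[0,3])\times\{y\}\). On \(\mathcal T\) all \(V_{c,e}\) are
\(\ll y+y^{-1}\). The mean value property of eigenfunctions, on a ball of radius
\(\asymp|v|^{-1}\), bounds \(|F(P)|\) by \(O(|v|^3)\) times the integral of
\(|F|\) over the unit ball about \(P\). Hence, by Cauchy's inequality on
\(\Gamma\backslash\mathbb H^3\),
\begin{equation}\label{eq:tube}
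\begin{gathered}
a(y)\ll|v|^3\min(y,1)\int_{\mathcal T}|F|
\ll\mathcal K\min(y,1)(y+y^{-1})^{\Re v-1}\,\Sigma^{1/2},\\
\Sigma=\sum_{\gamma\in\Gamma}\vol(\mathcal T\cap\gamma^{-1}\mathcal T).
\end{gathered}
\end{equation}
For \(y\ge1\) we have \(\Sigma\ll y^2\). For \(y=1/M\le1\) we claim that, for
every \(\eps'>0\),
\begin{equation}\label{eq:count}
\Sigma\ll M+(M\ell)^{\eps'}M^2/\ell .
\end{equation}

Write \(\gamma=\left(\begin{smallmatrix}a&*\\c&e\end{smallmatrix}\right)\). There
are \(O(1)\) terms with \(c=0\), and \(\vol\mathcal T\ll M\). Suppose that
\(c\ne0\) and that \(P=(x,y')\) and \(\gamma P\) both lie in \(\mathcal T\).
Their heights are comparable, so \(|cx+e|^2+|c|^2y'^2\asymp1\). Thus \(|c|\ll M\)
and \(x+e/c\ll|c|^{-1}\), and the term is \(\ll M/|c|\). The same applies to
\(\gamma^{-1}\). So \(a/c\) and \(e/c\) are bounded, and \(3\iota(a/c)\) and
\(3\iota(e/c)\) lie within \(O(|c|^{-1})\) of integers. In particular \(\gamma\)
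is determined, up to \(O(1)\) choices, by \(c\) and \(a\bmod c\).

Write \(c=jc_0\), where \(j\) is a positive integer and \(c_0\) has no rational
prime divisor, and put \(N_0=N(c_0)\). There are integers
\(h_1,h_2\ll N_0^{1/2}\) with
\[
3\iota(a\bar c_0)\equiv h_1,\qquad3\iota(e\bar c_0)\equiv h_2\pmod{jN_0}.
\]
Hence \(3a\bar c_0\equiv\lambda h_1\) and \(3e\bar c_0\equiv\lambda h_2\) modulo
\(c_0\). Since \(ae\equiv1\pmod{c_0}\), the integer \(9(\Tr c_0)^2+3h_1h_2\) is
divisible by \(c_0\), and so by \(N_0\). It is \(O(N_0)\), so \(h_1h_2\) takes
\(O(1)\) values. If \(h_1h_2=0\), then \(c_0\mid9\bar c_0^2\) and \(N_0\ll1\). In
all cases there are \(O(M^{\eps'})\) choices of \(h_1\). The homomorphism
\(a\mapsto\iota(a\bar c_0)\) from \(\Z[\omega]/(c)\) to \(\Z/jN_0\Z\) is onto, so
its fibers have \(j\) elements. Each \(c\) therefore contributes
\(\ll M^{1+\eps'}j/|c|=M^{1+\eps'}N_0^{-1/2}\).

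If \(d_0=(d,c_0)\), the condition \(dh\mid c\) forces \(\ell/N(d_0)\) to divide
\(j\). This leaves \(O(MN(d_0)\ell^{-1}N_0^{-1/2})\) values of \(j\). Summing
over \(d_0\mid d\), and over the multiples \(c_0\) of \(d_0\) with
\(N_0\ll M^2\), proves \eqref{eq:count}.

\emph{The Mellin transform.}
For large \(\Re z\),
\[
\cD(z)=\frac{4(b_3/2)^{z+v-1}\Gamma(v)}{\Gamma(\frac z2)\Gamma(\frac z2+v-1)}
\int_0^\infty a(y)y^{z+v-2}\frac{dy}y .
\]
The factor in front is entire in \(z\), and it is \(\ll|v|^Ae^{A|z|}\) in our
strip. Let \(\cD_1\) and \(\cD_2\) be the parts with \(y\ge1/\ell\) and
\(y<1/\ell\). By \eqref{eq:tube} and \eqref{eq:count},
\[
a(y)y^{v-1}\ll\mathcal Ky^{-\eps'}\bigl(y^{1/2}+\ell^{-1/2}\bigr)\quad(y\le1),
\qquad a(y)\ll\mathcal Ky^2\quad(y\ge1).
\]
The range \(y\ge A|v|\ell^\eps\) is negligible, by \eqref{eq:convex} and the
exponential decay of \(K_{v-1}\). Integrating gives both estimates.
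\end{proof}

\subsection{Functions on tube domains}

By Bochner's theorem, a function holomorphic on a connected tube domain in
\(\mathbb C^2\) extends holomorphically to the convex hull of that domain. If it
grows polynomially in the imaginary parts, locally uniformly in the real parts,
then so does the extension. See \cite[Appendix C]{Cech}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Initial treatment}

Write \(\sigma=\Re s\) and \(\tau=\Re w\). By \eqref{eq:second}, the series
\[
\mathcal A(s)=\sum_{n\in\cN}L\left(\tfrac12,\chi_n\right)N(n)^{-s}
\]
converges absolutely for \(\sigma>1\). The term \(n=1\) is harmless, because
\(\Phi(1/Q)=0\) for large \(Q\). Thus
\begin{equation}\label{eq:mellin}
\mathcal M(Q)=\frac1{2\pi i}\int_{(3/2)}\mathcal A(s)\widehat\Phi(s)Q^s\,ds .
\end{equation}
The goal of this section is the following result.

\begin{proposition}\label{prop:A}
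Let \(\theta\) be as in Theorem~\ref{thm:main}. The function
\((s-1)(s-\frac56)(s-\frac34)\mathcal A(s)\) extends holomorphically to
\(\sigma>\theta\), with polynomial growth in closed vertical strips.
\end{proposition}

We embed \(\mathcal A\) in a larger family. A \emph{type} is a triple
\(\ft=(\rho,\vartheta,j)\), with \(\rho,\vartheta\in\mathcal X\) and
\(j\in\{0,1,2\}\) read modulo \(3\). It records the data at the prime \(3\). At
any other prime \(p\) we use the variables
\[
t=p^{-w},\qquad y=p^{w-1},\qquad u=\vartheta(p)p^{-s},\qquad\xi=u/y,\qquad T=u\xi .
\]
The letter \(x\) now denotes a cube root of unity. A \emph{weight} at \(p\) is a
function \(\Theta\) of \(x\), which is also given a value \(\Theta(0)\) if
\(\delta=1\). It may depend on \(s\) and \(w\). Given a weight \(\Theta_p\) at
each \(p\), put
\begin{equation}\label{eq:Z}
Z_\ft(s,w)=\sum_{n\in\cN}\chi_n(3)^jL^{(3)}(w,\rho\chi_n)\prod_p\Theta_p\bigl(\rho\chi_n(p)\bigr),
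\qquad
Z^\circ=\frac1{1-3^{-3w}}\sum_{j=0}^23^{-jw}Z_{(1,1,j)}.
\end{equation}
Passing to \(Z^\circ\) restores the Euler factor at \(3\). The weight
\[
W(x)=1,\qquad W(0)=u,
\]
taken at every \(p\), gives \(Z^\circ(s,\frac12)=\mathcal A(s)\).

\subsection{The local weights}

The weights we need are dictated by Lemma~\ref{lem:gauss}. Let \(G=G_\varpi\) with
\(\varpi\mid p\). For \(k\ge0\) put \(E_k(x)=(1-y\bar x)(y\bar x)^kS_k(x)\), where
\[
S_k(x)=\sum_{l\equiv l'\,(3)}\bar x^lG(k,l)G(k,l')(tu)^{l+l'}\quad(\delta=1),\qquad
S_k(x)=\sum_l\bar x^lG(k,l)(tu)^{2l}\quad(\delta=-1).
\]
For \(\delta=1\) also put
\(E_k(0)=p^{w-1/2}y^k\sum_{l\equiv l'+1\,(3)}G(k,l)G(k,l')(tu)^{l+l'}\).
Let \(J=\sum_kE_k\). For \(\delta=1\), let \(I\) be defined like \(J\), but with
the factor \(1_{l=0}+1_{l'=0}\) inserted in the sums. These series converge when
\(|y|,|u|,|T|<1\). Elsewhere we define \(J\) and \(I\) by the following formulas.

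\begin{lemma}\label{lem:weights}
We have
\begin{align*}
E_0(x)&=(1-y\bar x)(1+tT\bar x),&E_0(0)&=u,\\
E_1(x)&=(1-y\bar x)(y\bar x+tT^2),&E_1(0)&=u^2,\\
I(x)&=\frac{2(1-tu^3x)}{1-u^3},&I(0)&=\frac{u(1+u)}{1-u^3},\\
J(x)&=c_p(1-tx)+\frac{(1-u^2)tx}{1-Tx},&J(0)&=\frac{1-T^3/p}{1-T^3}I(0),
\end{align*}
where \(c_p=\dfrac{(1-T^3/p)(1+u^3)}{(1-T^3)(1-u^3)}\) if \(\delta=1\), and
\(c_p=\dfrac{1+T^3/p}{1-T^3}\) if \(\delta=-1\).
\end{lemma}

\begin{proof}
Let \(\delta=1\) and \(k=3h+i\) with \(0\le i\le2\). Put
\(\Omega_h=1+(1-p^{-1})(\xi^3+\dots+\xi^{3h})\). Since \(ptu=\xi\), for \(i=0,1\)
we have
\[
S_k=\Omega_h^2+p^{-1}(\xi^2\bar x)^{k+1},\qquad E_k(0)=u^{k+1}\Omega_h .
\]
For \(i=2\) we have \(S_k=(\Omega_h-\xi^{k+1}/p)^2=(\Omega_{h+1}-\xi^{k+1})^2\) and
\(E_k(0)=0\). Also
\[
\sum_h\Omega_hu^{3h}=\frac{1-T^3/p}{(1-u^3)(1-T^3)}.
\]
This gives \(E_0\), \(E_1\) and \(J(0)\). In
\(J(x)=\sum_k(y\bar x)^k(S_k-S_{k-1})\), where \(S_{-1}=0\), the terms
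\(\Omega_h^2\) cancel. What remains is
\begin{equation}\label{eq:Jsplit}
(1-T^3)J(x)=\frac{2(1-T^3/p)(1-tu^3x)}{1-u^3}+(tT^2-1)\Bigl(1+\frac{Tx}p\Bigr)+(1-u^2)tT\bar x .
\end{equation}
For \(I\), one replaces \(S_k\) by \(2\Omega_h\) if \(i\ne2\) and by
\(2(\Omega_h-\xi^{k+1}/p)\) if \(i=2\), and \(E_k(0)\) by \(u^{k+1}1_{i\ne2}\).
The same summation gives the stated values.

If \(\delta=-1\), put \(\Omega_h=1+(1-p^{-2})(\xi^6+\dots+\xi^{6h})\). Then
\(S_k=\Omega_h+p^{-1}(\xi^2\bar x)^{k+1}\) for \(i=0,1\), and
\(S_k=\Omega_h-\xi^{2k+2}/p^2\) for \(i=2\). Hence
\begin{equation}\label{eq:Jinert}
(1-T^3)J(x)=(1+tT^2)\Bigl(1-\frac{Tx}p\Bigr)+(1-u^2)tT\bar x .
\end{equation}
To pass from \eqref{eq:Jsplit} and \eqref{eq:Jinert} to the stated formula,
compare the coefficients of \(1,x,\bar x\), using \(tu^2=T/p\).
\end{proof}

We now define
\[
\Theta_1=p^s\Bigl(2J-\Bigl(1+\frac1p\Bigr)I\Bigr),\quad
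\Theta_2=\frac{(1-p^{-1})J-E_0}y,\quad
\Theta_3=\frac{(1-p^{-1})(J-E_0)-E_1}{y^2},
\]
the first only for \(\delta=1\). From now on \(q,r,b\) are positive integers such
that \(\ell=qrb\) is squarefree and prime to \(3\), and every prime factor of
\(q\) is \(1\) modulo \(3\). We write \(Z_\ft(s,w;q,r,b)\), or simply
\(Z_\ft(s,w)\), for the series \eqref{eq:Z} with the weights
\(\Theta_1,\Theta_2,\Theta_3\) at the primes dividing \(q,r,b\), respectively, and
with the weight \(J\) at all other primes.

For \(\frac12\le\sigma,\tau\le2\) we have \(|T|\le|u|\le p^{-1/2}\le|y|\) and
\(|tT|\le|u|^2\). In this range Lemma~\ref{lem:weights} gives
\begin{equation}\label{eq:sizes}
\begin{aligned}
J(x)&=1+tT\bar x+O(p^{-1/2}|u|^2),&\qquad J(0)&=u+u^2+O(|u|^4),\\
I(x)&=2+O(|u|^3),&I(0)&=u+u^2+O(|u|^4),\\
\Theta_1(x)&\ll p^{\sigma-1},&\Theta_1(0)&=\vartheta(p)+O(p^{-1/2}),\\
\Theta_2(x)&=\bar x+O(p^{-1/2}),&\Theta_2(0)&\ll|u|,\\
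\Theta_3(x)&=x+O(p^{-1/2}),&\Theta_3(0)&\ll|u|.
\end{aligned}
\end{equation}

\subsection{Three regions of absolute convergence}

Put \(v=s+w\) and
\[
\cZ_\ft(s,w)=\zeta^{(3\ell)}(2s)\,\zeta_K^{(3)}(3v-2)\prod_{p\mid q}(1-p^{2-3v})\cdot Z_\ft(s,w).
\]

\emph{Dirichlet \(L\)-functions.}
In the region \(\mathcal S_1=\{\sigma>2,\ \sigma+\tau>2\}\) we have
\(J(x)=1+O(p^{-3})\) and \(J(0)\ll p^{-\sigma}\). By the convexity bound,
\eqref{eq:Z} converges absolutely there. The only possible pole is a simple one
at \(w=1\), from the term \(n=1\), \(\rho=1\). By \eqref{eq:second} and
\eqref{eq:sizes}, the series also converges for \(w=\frac12\) and \(\sigma>1\).

\emph{Hecke \(L\)-functions.}
For a weight \(\Theta\), write \(\Theta(x)/(1-tx)=A_0+A_1x+A_2x^2\). For cubefree
\(m\), let \(k=\ord_pm\) and \(\alpha=\sum_{N(\varpi)=p}\chi_\varpi(m)\). Thus
\(\alpha\in\{2,-1\}\) if \(\delta=1\) and \(k=0\), and \(\alpha=0\) otherwise. Put
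\[
\Theta^\vee(m)=P\cdot\bigl(A_k+\alpha\Theta(0)\bigr),\qquad
P=\begin{cases}1-\alpha u+\delta u^2,&k=0,\\1,&k=1,2.\end{cases}
\]
For \(\sigma,\tau>2\), expand \eqref{eq:Z} as a sum over \(n\) and cubefree \(m\),
and sum over \(n\) first. This gives
\begin{equation}\label{eq:Zhecke}
Z_\ft(s,w)=\sum_{\substack{m\ \mathrm{cubefree}\\\ord_3m=j}}\rho(m/3^j)\,
L^{(3)}\bigl(s,\psi_m\cdot(\vartheta\circ N)\bigr)\prod_p\Theta_p^\vee(m).
\end{equation}
If \(\delta=1\) and \(k=0\), then
\begin{equation}\label{eq:Pidentity}
P\cdot\bigl(1+u^3+\alpha u(1+u)\bigr)=(1-u^2)(1-u^3).
\end{equation}
It follows that, for both values of \(\delta\),
\[
J^\sharp:=\frac{J^\vee}{1-u^2}=\frac{1-\delta T^3/p}{1-T^3}1_{k=0}
+P\sum_{\substack{i\ge1\\i\equiv k\,(3)}}t\,\frac{t^i-T^i}{t-T}.
\]
So \(J^\sharp=1+O(|t|^3+|T|^3)\) for \(k=0\), and
\(J^\sharp\ll|t|(|t|+|T|)^{k-1}\) for \(k=1,2\). Away from \(s=1\), the
\(L\)-function in \eqref{eq:Zhecke} is \(\ll m_*^{\max(1,1-2\sigma)+\eps}\).
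Hence \eqref{eq:Zhecke} converges for \(\sigma>\frac12\) and \(\tau>2\), and under
the Lindel\"of hypothesis for \(\sigma>\frac12\) and \(\tau>1\). If
\(\vartheta=1\), the factor \(\zeta^{(3\ell)}(2s)\) replaces \(J^\vee\) by
\(J^\sharp\). In that case \((s-1)(v-1)\cZ_\ft\) is holomorphic in
\(\mathcal S_2=\{\tau>2,\ 2\sigma+\tau>3\}\). Here we use that the factors at
\(p\mid\ell\) have no poles in \(\mathcal S_2\), again by \eqref{eq:Pidentity}.

\emph{Gauss sums.}
With \(\Psi(c)=\rho\vartheta(N(c))\chi_c(3)^j\), define
\begin{equation}\label{eq:C}
C_\ft(s,w)=q^s\sum_{\substack{d\in\cN\\N(d)=q}}\ \sum_{kk'=rb^2}\frac{\mu(k')}{k'^{\,w}}
\sum_{(m,3)=1}\bar\rho(km)H_d(km,v;\Psi)m^{w-1}.
\end{equation}
By \eqref{eq:convex}, the same series with \(\mathcal H_d\) in place of \(H_d\)
converges in \(\mathcal S_3=\{\tau<-1,\ 2\sigma+\tau>3\}\), apart from simple poles
at \(v=\frac23,\frac43\).

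In \(\mathcal S_1\cap\mathcal S_3\) we may open \(H_d\) and group the terms
according to the element \(n\) of Lemma~\ref{lem:gauss}. For fixed \(n\) the sum is
an Euler product. At \(p\nmid N(n)\), the character \(\rho\) changes \(\chi_n(p)\)
into \(\rho\chi_n(p)\). At \(p\mid N(n)\) it contributes \(\rho(p)\), because the
nonzero terms of \(E_k(0)\) have \((k,l,l')\equiv(0,1,0)\) or \((1,0,2)\) modulo
\(3\). The sum over \(d\) inserts \(2-(1+p^{-1})(1_{l=0}+1_{l'=0})\) at \(p\mid q\).
The sum over \(kk'\) gives \(y^{-1}(J-E_0)-tJ=\Theta_2\) at \(p\mid r\), and
\(y^{-2}(J-E_0-E_1)-ty^{-1}(J-E_0)=\Theta_3\) at \(p\mid b\). Hence
\[
C_\ft(s,w)=\sum_{n\in\cN}\rho(N(n))\chi_n(3)^j\frac{g(1,n)}{N(n)^w}
L^{(3)}(1-w,\bar\rho\bar\chi_n)\prod_p\Theta_p\bigl(\rho\chi_n(p)\bigr).
\]
Let \(\gamma(w)=\pi^{w-1/2}\Gamma(\frac{1-w}2)/\Gamma(\frac w2)\), and let
\(\mathfrak g(\rho)\) be the Gauss sum of \(\rho\). Displaying only the index
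\(j\), the functional equation of \(L(w,\rho\chi_n)\) gives
\begin{equation}\label{eq:ZC}
\begin{aligned}
Z_j&=\gamma(w)\mathfrak g(\rho)9^{-w}C_{j+2}&&\text{if }\rho\ne1,\\
Z_j-3^{w-1}Z_{j-1}&=\gamma(w)(C_j-3^{-w}C_{j+1})&&\text{if }\rho=1.
\end{aligned}
\end{equation}
The second system can be solved for the \(Z_j\) with denominator \(1-3^{3w-3}\), and
for the \(C_j\) with denominator \(\gamma(w)(1-3^{-3w})\). In particular
\((v-\frac23)(v-\frac43)\cZ_\ft\) is holomorphic in \(\mathcal S_3\).

\subsection{Functional equations and continuation}

Let \(*\) denote the substitution \((s,w)\mapsto(1-s,w+2s-1)\). Suppose that
\(\vartheta=1\), and put \(\eta=p^{1/2}u\). Then \(*\) inverts \(\eta\), fixes
\(\xi\), and exchanges \(t\) with \(T=t\eta^2\). Write
\(\widetilde\Theta=\eta^{\min(k,1)}\Theta^\vee\).

\begin{lemma}\label{lem:symmetry}
For every cubefree \(m\), the functions \(\widetilde J/(1-u^2)\),
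\(\widetilde\Theta_1\), \(\widetilde\Theta_2/\eta\) and \(\widetilde\Theta_3/\eta\)
are invariant under \(*\).
\end{lemma}

\begin{proof}
Put \(a=1-p^{-1}\). Lemma~\ref{lem:weights} and \(x^3=1\) give
\begin{align*}
\frac{J(x)}{1-tx}&=c_p+\frac{1-u^2}{1-\eta^2}\Bigl(\frac1{1-tx}-\frac1{1-Tx}\Bigr),
\qquad\frac{I(x)}{1-tx}=\frac{2u^3}{1-u^3}+\frac2{1-tx},\\
\frac{E_0(x)}{1-tx}&=a\Bigl(\frac{1+\eta^2}{1-tx}-\eta^2\Bigr)-Tx-yx^2,\\
\frac{E_1(x)}{1-tx}&=a\Bigl(\frac{p^{-1}+\eta^4}{1-tx}-\eta^4-T\eta^2x+yx^2\Bigr)-y^2x-T^2x^2 .
\end{align*}
Let \(\mathcal E=\eta^{\min(k,1)}Pt^k/((1-\eta^2)(1-t^3))\). For \(k=0\) we have
\(\eta^2P^*=P-(1-\eta^2)(1-\delta/p)\). Together with \eqref{eq:Pidentity}, this
shows that
\[
\frac{\widetilde J}{1-u^2}=\mathcal E+\mathcal E^*+\frac\delta p1_{k=0},\qquad
\widetilde I=2(1-\eta^2)\mathcal E+(\alpha u-2u^2)1_{k=0}.
\]
The first function is thus invariant. Up to invariant factors, the other three are
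\(\eta^{-1}u\widetilde\Theta_1\), \(\eta^{-2}y\widetilde\Theta_2\) and
\(\eta^{-3}y^2\widetilde\Theta_3\). Substitute the formulas above, using
\(\delta\alpha=\alpha\) and, for \(k=0\), \(\alpha^2=\alpha+1+\delta\). Each of the
three becomes \(f\mathcal E+(f\mathcal E)^*+g_k\), with the following data, in which
\(\eta_i=\eta^i+\eta^{-i}\):
\[
\begin{array}{c|c|c|c}
&f&g_1&g_2\\\hline
\Theta_1&2(\eta-p^{-1}\eta^{-1})&0&0\\
\Theta_2&a(\eta^2-p^{-1})&p^{-1/2}\xi&p^{-1/2}\xi^{-1}\\
\Theta_3&a(\eta^3-p^{-1}\eta)&ap^{-1/2}\xi\eta_1+p^{-1}\xi^{-2}&p^{-1}\xi^2
\end{array}
\]
The corresponding values of \(g_0\) are
\begin{gather*}
\frac{2\eta_1}p-\Bigl(1+\frac1p\Bigr)\frac\alpha{\sqrt p},\qquad\qquad
a+\frac{a\delta}p\Bigl(\eta_2-\frac1p\Bigr)-\frac{\alpha\eta_1}{\sqrt p}+\frac{\alpha^2}p,\\
\frac{a\delta\eta_3}p+a\Bigl(1+\frac{a\delta}p\Bigr)\eta_1
-\frac{a\alpha(1+\eta_2)}{\sqrt p}-\frac{\alpha\eta_1}{p^2}+\frac{\alpha^2}{p^{3/2}} .
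\end{gather*}
Every \(g_k\) is visibly invariant.
\end{proof}

\begin{proposition}\label{prop:FE}
Let \(\ft\) be a type with \(\vartheta=1\). Then
\[
(s-1)(w-1)(2s+w-2)\left(v-\tfrac23\right)(v-1)\left(v-\tfrac43\right)\cZ_\ft(s,w)
\]
is entire, with polynomial growth in the imaginary parts. There are meromorphic
functions \(B_{\ft\ft'},B'_{\ft\ft'},B''_{\ft\ft'}\), independent of \(q,r,b\), such that
\begin{align}
\cZ_\ft(s,w)&=(rb)^{1-2s}\sum_{\ft'}B_{\ft\ft'}(s)\,\cZ_{\ft'}(1-s,w+2s-1),\label{eq:FE1}\\
\cZ_\ft(s,w)&=(q^3r^2b^4)^{1-s-w}\sum_{\ft'}B'_{\ft\ft'}(s,w)\,\cZ_{\ft'}(s,2-2s-w),\label{eq:FE2}\\
\cZ_\ft\left(s,\tfrac12\right)&=(q^3r^4b^6)^{\frac12-s}\sum_{\ft'}B''_{\ft\ft'}(s)\,
\cZ_{\ft'}\left(1-s,\tfrac12\right).\label{eq:FE3}
\end{align}
In \eqref{eq:FE1} only types with \(\vartheta'=1\) occur. The other two identities
hold wherever the series on the right have been defined above.
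\end{proposition}

\begin{proof}
The region \(\mathcal S_2\) and the variable \(v\) are preserved by \(*\). Insert
\eqref{eq:heckeFE} into \eqref{eq:Zhecke}. For fixed \(j\), the factor
\(\gamma_m(s)\) is a linear combination of the \(\rho(m/3^j)\) with
\(\rho\in\mathcal X\). Also \(m_*^{1-2s}=\prod_{p\mid m}\eta^2\). So
Lemma~\ref{lem:symmetry} gives \eqref{eq:FE1} in \(\mathcal S_2\), with
\(B_{\ft\ft'}\) holomorphic for \(\sigma<1\).

The images \(\mathcal S_1^*\) and \(\mathcal S_3^*\) lie in \(\sigma<-1\). The
displayed product is therefore holomorphic, with polynomial growth, on the connected
tube \(\mathcal S_3\cup\mathcal S_1\cup\mathcal S_2\cup\mathcal S_1^*\cup\mathcal S_3^*\).
The base of this tube contains rays in the directions \((0,1)\), \((1,-2)\) and
\((-1,0)\). Its convex hull is thus the whole plane, and Bochner's theorem applies.

The region \(\mathcal S_3\) is preserved by \(w\mapsto2-2s-w\), which sends \(v\) to
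\(2-v\). Apply Lemma~\ref{lem:kubota} to each term of \eqref{eq:C}. The dependence on
\(\pm km\bmod9\) is again through the characters in \(\mathcal X\), and every pair
\((\rho,\Psi)\) comes from a type. Together with \eqref{eq:ZC}, this proves
\eqref{eq:FE2} in \(\mathcal S_3\), and it extends by uniqueness of continuation.
Applying \eqref{eq:FE1} at \((s,\frac12)\) and then \eqref{eq:FE2} at
\((1-s,2s-\frac12)\) gives \eqref{eq:FE3}.
\end{proof}

The coefficients \(B,B',B''\) are built from exponentials, gamma quotients of
polynomial growth, and rational functions of \(3^{-L}\), where \(L\) is one of \(s\),
\(w\), \(s+w\), \(2s+w\). Their singularities that depend on \(w\) alone lie in
\(\tau\ge1\). We can therefore fix a product \(\Pi(s,w)\) of polynomials in the
individual quantities \(L\) and \(3^{-L}\), independent of \(q,r,b\), with two
properties. First, \(\Pi B\), \(\Pi B'\), \(\Pi(s,\frac12)B''\) and, for
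\(\vartheta=1\), \(\Pi\cZ_\ft\) are holomorphic and of polynomial growth for
\(|\sigma|,|\tau|\le5\). Second, \(\Pi(s,\frac12)\) is not identically zero. Its zeros
then lie on finitely many vertical lines, and it is bounded away from zero on every
other vertical line.

\subsection{The sieve}

\begin{lemma}\label{lem:decomposition}
Let \(w=\frac12\), \(\vartheta=1\) and \(\frac12\le\sigma\le\frac32\). Then
\(W=a_0J+a_1\Theta_1+a_2\Theta_2+a_3\Theta_3\), where the term \(a_1\Theta_1\) is
absent if \(\delta=-1\). The \(a_i\) are holomorphic in \(s\), and
\[
a_0=1+O(p^{-2\sigma}+p^{-3/2}),\qquad a_1,a_2\ll p^{-2\sigma},\qquad a_3\ll p^{-2\sigma-1/2}.
\]
\end{lemma}

\begin{proof}
We first check that the weights on the right span all weights. Note that
\(|\xi|\le1\). Let \(\delta=1\) and \(\Delta=1-\xi^3/p\). The following three weights
vanish at \(0\), and their values at \(x\) are
\begin{align*}
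E_1-uE_0&=\Delta\bigl(y(1+u)\bar x-(u+y^2x)\bigr),\\
(1-u^3)I-(1+u)E_0&=(1-u)(1+Tx/p)+(1+u)(y-tT)\bar x,\\
(1-T^3)J-(1-T^3/p)I&=(tT^2-1)(1+Tx/p)+(1-u^2)tT\bar x .
\end{align*}
The last two are combinations of \(1+Tx/p\) and \(\bar x\) with determinant
\((1+u)y\Delta^2\ne0\). The functions \(1+Tx/p\) and \(u+y^2x\) have determinant
\(y^2\Delta\ne0\). Since \(E_0(0)\ne0\), the weights \(J,I,E_0,E_1\) span.

If \(\delta=-1\), then \(E_0\) and \(E_1\) are combinations of \(1-y\bar x\) and
\(\bar x-yx\) with determinant \(y(1-\xi^6/p^2)\ne0\). By \eqref{eq:Jinert},
\((1-T^3)J-E_0-E_1=y^2(1-\xi^6/p^2)x\). So \(J,E_0,E_1\) span.

As coordinates of a weight, take its coefficients of \(1,\bar x,x\) and its value at
\(0\). By \eqref{eq:sizes}, the basis \(J,\Theta_2,\Theta_3,(2J-I)/u\) has matrix
\(\mathrm{Id}+O(p^{-1/2})\); the last vector and coordinate are omitted if
\(\delta=-1\). The inverse matrix has the same form. For small \(p\) this follows from
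compactness, as \(u\) ranges over a closed annulus. All coordinates of \(W-J\) are
\(O(p^{-2\sigma})\), and its coefficient of \(x\) is \(O(p^{-2\sigma-1/2})\). It remains
to substitute \((1+p^{-1})(2J-I)/u=\Theta_1+2p^{s-1}J\).
\end{proof}

Multiplying over \(p\), we obtain for \(1<\sigma\le\frac32\)
\begin{equation}\label{eq:sieve}
\mathcal A(s)=\sum_{q,r,b}a(s;q,r,b)\,Z^\circ\left(s,\tfrac12;q,r,b\right).
\end{equation}
The sum over \(q,r,b\) and \(n\) converges absolutely, uniformly on vertical lines, by
\eqref{eq:second} and \eqref{eq:sizes}. The coefficients are holomorphic for
\(\frac12+\eps\le\sigma\le\frac32\), and there
\begin{equation}\label{eq:sievecoefficient}
a(s;q,r,b)\ll(qrb)^{-2\sigma+\eps}b^{-1/2}.
\end{equation}

\subsection{Mean values of the twisted series}

Fix \(b\) and \(D,R\ge1\). Let \(\E\) denote \((DR)^{-1}\) times the sum over the allowed
\(q\sim D\) and \(r\sim R\). We write \(U\lesssim V\) for
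\(U\ll_\eps(DRb)^{A\eps}(1+|s|+|w|)^AV\). Define
\[
\begin{aligned}
\cB(X)^2&=\min\Bigl(X,\frac XR+R\Bigr),&\quad\mathcal C&=D^{1/2}Rb&&\text{in the unconditional case},\\
\cB(X)^2&=\min\Bigl(X,\frac XR+X^{1/2}\Bigr),&\mathcal C&=D^{1/3}R^{1/2}b&&\text{under the Lindel\"of hypothesis}.
\end{aligned}
\]
In both cases \(\cB(X)\) increases and \(\cB(X)^2/X\) does not. By parts (b) and (c) of
Lemma~\ref{lem:sieve} and the trivial bound, that lemma holds for \(M\le2R\) with
\(\Delta=R\cB(X)^2\).

\begin{lemma}\label{lem:pieces}
Let \(Z_\ft^X\) be the part of \eqref{eq:Z} with \(N(n)\sim DX\). For every type and for
\(\frac12+\eps\le\sigma\le\frac32\),
\[
\E\left|Z^X_\ft\left(s,\tfrac12\right)\right|\lesssim(1+X)^{\eps/2}X^{\frac12-\sigma}\cB(X).
\]
\end{lemma}

\begin{proof}
We suppress arbitrarily small powers of \(DRb(1+X)\). Replace the absolute values by
coefficients \(\beta_{q,r}\) of modulus at most \(1\), and let \(\chi=\rho\chi_n\). At
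\(p\mid r\), write \(\Theta_2(\chi(p))\) as \(\bar\chi(p)J(\chi(p))\) plus a remainder.
By \eqref{eq:sizes}, the remainder is \(O(p^{-1/2})\) if \(p\nmid N(n)\), and
\(O(p^{-\sigma})\) otherwise. Hence
\[
\prod_p\Theta_p(\chi(p))=\sum_{r_0r_1=r}\bar\chi(r_1)V(n,q,r_0),\qquad
V\ll\frac{q^{\sigma-1}(q,N(n))}{N(n)^\sigma}\Bigl(\frac{(r_0,N(n))}{r_0}\Bigr)^{1/2},
\]
where \(V\) does not depend on \(r_1\). By Cauchy's inequality, the mean is
\(\ll D^{-2}R^{-1}X^{-\sigma}(\Sigma_1\Sigma_2)^{1/2}\), with
\[
\Sigma_1=\sum_{q,r_0,n}(q,N(n))\frac{(r_0,N(n))}{r_0}\left|L\left(\tfrac12,\chi\right)\right|^2,\qquad
\Sigma_2=\sum_{q,r_0,n}(q,N(n))\Bigl|\sum_{r_1}\beta_{q,r_0r_1}\bar\chi(r_1)\Bigr|^2 .
\]
Summing over \(q\) and \(r_0\) first and using \eqref{eq:second}, we get
\(\Sigma_1\ll D^2X\). In \(\Sigma_2\) write \(n=dn'\) with \(N(d)=(q,N(n))\). For fixed
\(q,r_0,d\), apply Lemma~\ref{lem:sieve} to the sum over \(n'\), whose norm is at most
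\(X'=2DX/N(d)\). Since \(X'\ge X\), we have \(N(d)\cB(X')^2\le2D\cB(X)^2\). Thus
\[
\Sigma_2\ll\sum_{q,r_0}DR\,\cB(X)^2\frac R{r_0}\ll D^2R^2\cB(X)^2,
\]
and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:center}
If \(\vartheta=1\) and \(\sigma=\frac12+\eps\), then
\(\E\,|\Pi\cZ_\ft(s,\frac12)|\lesssim\mathcal C\).
\end{lemma}

\begin{proof}
If \(f\) is holomorphic and of polynomial growth for \(|\Re z|\le1\), and \(Y>0\), then
\begin{equation}\label{eq:afe}
f(0)=\frac1{2\pi i}\int_{(\frac12+5\eps)}\bigl(f(z)Y^z+f(-z)Y^{-z}\bigr)e^{z^2}\frac{dz}z .
\end{equation}
We use this in two ways. In both, we move parts of the integral to \(\Re z=5\eps\).
Between the two lines the quotients \(\cZ_{\ft'}/Z_{\ft'}\) that occur are holomorphic
and bounded.

\emph{The unconditional bound.}
Allow \(\frac\eps2\le\sigma-\frac12\le2\eps\), with \(\Im s\ne0\). Take
\(f(z)=\Pi\cZ_\ft(s+z,\frac12-z)\) and \(Y=rb\), and apply \eqref{eq:FE1} to \(f(-z)\).
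Both terms of \eqref{eq:afe} become combinations of
\[
(rb)^zZ_{\ft'}(s',w'),\qquad
(s',w')=\left(s+z,\tfrac12-z\right)\ \text{ or }\ \left(1-s+z,2s-\tfrac12-z\right).
\]
In either case \(s'+w'=s+\frac12\), and \(\Re s'\) and \(\Re(1-w')\) lie within
\(4\eps\) of \(\frac12+\Re z\). By \eqref{eq:ZC} and \eqref{eq:C}, such a term is a
combination of \(O(\ell^\eps)\) expressions
\[
(rb)^zq^{s'}k'^{\,-w'}\cD(1-w'),
\]
with \(\cD\) as in Lemma~\ref{lem:horocycle} for \(h=rb\) and \(v=s+\frac12\). The factor
in front of \(\cD\) is \(\ll q^{1/2}\ell^{\Re z+A\eps}\). Keep \(\cD_2\) on the line
\(\Re z=\frac12+5\eps\), and move \(\cD_1\) to \(\Re z=5\eps\). This gives
\[
\Pi\cZ_\ft\left(s,\tfrac12\right)\lesssim q^{1/2}rb/|\Im s| .
\]
On the circle \(|s-\frac12-\eps|=\frac\eps2\), the polynomial
\((s-\frac12-\eps)^2-\frac{\eps^2}4\) has modulus \(\eps|\Im s|\). Multiplying by it and
using the maximum principle removes the factor \(1/|\Im s|\) on the line
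\(\sigma=\frac12+\eps\).

\emph{The bound under the Lindel\"of hypothesis.}
Fix \(r\), and let \(\frac12+\eps\le\tau\le2\). By \eqref{eq:sizes},
\[
\Theta_1^\vee=\vartheta(p)\alpha J^\sharp+O(p^{\sigma-1}),\qquad\Theta_2^\vee,\ \Theta_3^\vee\ll1 .
\]
In \eqref{eq:Zhecke}, take out the bounded factor \(\prod_{p\nmid\ell}(1-u^2)\), so that
\(J^\vee\) becomes \(J^\sharp\). Expand the product over \(p\mid q\) as a sum over
\(q=q_0q_1\), choosing the remainder at the primes of \(q_0\). Write
\(m=m_0m_1m_2^2\), where \(m_0\mid(3rbq_0)^2\), and \(m_1m_2\) is squarefree and prime to
\(3rbq_0\). For fixed \(q_0,m_0,m_2\), the sum over \(m_1\) has the form
\[
\vartheta(q_1)\sum_{d\in\cN,\ N(d)=q_1}\chi_d(m_0m_2^2)\sum_{m_1}a_{m_1}\chi_d(m_1),
\qquad a_{m_1}\lesssim q_0^{-1/2}(m_1m_2^2)^{-\tau+\eps/4}.
\]
The coefficients \(a_{m_1}\) do not depend on \(q_1\), and their bound is where the
Lindel\"of hypothesis enters. Apply Cauchy's inequality in \(d\) and
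Lemma~\ref{lem:sieve}(a), and then sum trivially over \(q_0,m_0,m_2\). For every type,
the part of \(Z_{\ft'}(s,w)\) with \(m_1\sim M\) has mean absolute value, over \(q\sim D\),
\begin{equation}\label{eq:Mpiece}
\lesssim M^{\frac12-\tau+\frac\eps2}\bigl(D^{2/3}+M/D\bigr)^{1/2}.
\end{equation}

Now take \(f(z)=\Pi\cZ_\ft(s,\frac12+z)\) and \(Y=q^{3/2}rb^2\) in \eqref{eq:afe}, and
apply \eqref{eq:FE2} to \(f(-z)\). Both terms become combinations of
\(Y^zZ_{\ft'}(s,w')\), with \(w'=\frac12+z\) or \(w'=\frac32-2s+z\). Expand them by
\eqref{eq:Zhecke}, and move the parts with \(M\le D^{3/2}Rb^2\) to \(\Re z=5\eps\). By
\eqref{eq:Mpiece}, the total is
\(\lesssim(D^{2/3}+D^{1/2}Rb^2)^{1/2}\ll D^{1/3}R^{1/2}b\).
\end{proof}

\subsection{Completion of the proof}

Put \(\theta_0=\theta-\frac12\) and \(Y=D^3R^4b^6\). We claim that, for \(X\ge1\),
\begin{equation}\label{eq:optimize}
\min\bigl(\cB(X),\cB(Y/X),\mathcal C\bigr)\ll X^{\theta_0}(DR)^{2\theta_0}b^{2\theta_0+\frac12}.
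\end{equation}
In the unconditional case \(\theta_0=\frac2{11}\). If \(X\le R^2\), then
\(\cB(X)\ll\min(X,R)^{1/2}\le(XR^2)^{1/6}\). If \(X>R^2\ge Y/X\), then
\(\cB(Y/X)\ll R^{1/2}\le(XR^2)^{1/6}\). In the remaining case the minimum is
\[
\ll\Bigl(\frac XR\Bigr)^{\frac5{22}}\Bigl(\frac Y{XR}\Bigr)^{\frac1{22}}\mathcal C^{\frac5{11}}
=X^{\frac2{11}}(DR)^{\frac4{11}}b^{\frac8{11}} .
\]
Under the Lindel\"of hypothesis \(\theta_0=\frac18\), and
\[
\min(\cB(X),\mathcal C)\ll\Bigl(\frac XR\Bigr)^{\frac18}\mathcal C^{\frac34}+X^{\frac18}\mathcal C^{\frac12}
\ll X^{\frac18}(DR)^{\frac14}b^{\frac34}.
\]
This proves \eqref{eq:optimize}.

\begin{proof}[Proof of Proposition~\ref{prop:A}]
Take \(\sigma_0\in(\theta,\frac34)\) such that \(\Pi(s,\frac12)\) has no zero with real
part \(\sigma_0\), and let \(\eps\) be small in terms of \(\sigma_0-\theta\). Fix
\(s_0\) with \(\Re s_0=\sigma_0\), and a type with \(\vartheta=1\). For
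\(|\beta_{q,r}|\le1\), put \(S(s)=\E\,\beta_{q,r}\Pi\cZ_\ft(s,\frac12)\) and
\[
f(X)=\frac1{2\pi i}\int_{(1+\eps)}S(s)e^{(s-s_0)^2}X^{s-\frac12}\,ds,
\qquad\text{so that}\qquad S(s_0)=\int_0^\infty f(X)X^{\frac12-s_0}\frac{dX}X .
\]
We bound \(f\) in three ways, with \(s_0\) in place of \(s\) in the symbol \(\lesssim\).

First split \(Z_\ft\) into the pieces \(Z_\ft^{X'}\) with \(X'=2^i/D\), \(i\ge0\). Move the
pieces with \(X'\le X\) to \(\sigma=\frac12+\eps\). By Lemma~\ref{lem:pieces} and the
monotonicity properties of \(\cB\), we get \(f(X)\lesssim(1+X)^{A\eps}\cB(X)\).

Next move the whole integral to \(\sigma=-\eps\), apply \eqref{eq:FE3}, and replace
\(s\) by \(1-s\). Since \(q^3r^4b^6\asymp Y\), the same argument gives
\(f(X)\lesssim\cB(Y/X)\) for \(X\ge1\).

Finally, on \(\sigma=\frac12+\eps\), Lemma~\ref{lem:center} gives
\(f(X)\lesssim X^\eps\mathcal C\).

Use the first bound for \(X\le1\), and \eqref{eq:optimize} for \(X\ge1\). The integral
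for \(S(s_0)\) is then \(\lesssim(DR)^{2\theta_0}b^{2\theta_0+1/2}\). The
\(\beta_{q,r}\) are arbitrary, and \(\Pi\cZ_\ft/Z_\ft\) is bounded away from zero on our
line. Hence
\[
\sum_{q\sim D,\ r\sim R}\left|Z^\circ\left(s_0,\tfrac12;q,r,b\right)\right|
\lesssim(DR)^{2\theta}b^{2\theta-\frac12}.
\]
By \eqref{eq:sievecoefficient}, these terms contribute
\(\lesssim(DRb)^{2(\theta-\sigma_0)}b^{-1}\) to \eqref{eq:sieve}. This is summable over
\(b\) and over dyadic \(D\) and \(R\).

By Proposition~\ref{prop:FE}, each term of \eqref{eq:sieve}, multiplied by
\((s-1)(s-\frac56)(s-\frac34)\), is holomorphic and of polynomial growth in the strip
\(\sigma_0\le\sigma\le\frac32\). After division by a fixed power of \(s\), the series of
these functions converges uniformly on both edges of the strip. By the
Phragm\'en--Lindel\"of principle, applied to finite partial sums, it converges uniformly
in the strip. As \(\sigma_0\) can be taken arbitrarily close to \(\theta\), the
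proposition follows.
\end{proof}

Moving the line in \eqref{eq:mellin} to \(\sigma=\theta+\eps\) now gives
\eqref{eq:main}, where \(C_3,C_3',C_3''\) are the residues of \(\mathcal A\) at
\(1,\frac56,\frac34\). They are evaluated in the next section.

\begin{remark}\label{rem:limit}
If Lemma~\ref{lem:center} held with \(\mathcal C=1\), which is the Lindel\"of bound on
average for the twisted series, the same proof would give \(\theta=\frac12\). These
series are not given by Euler products, and we do not know how to derive that bound from
GRH. Under the Lindel\"of hypothesis, \eqref{eq:optimize} is sharp for \(D=b=1\) and
\(X=R^2\). To go below \(\frac58\) by this method, one would need a power saving in sums
of the shape \(\sum_{r,m\sim R}\mu(r)L(\frac12+it,\psi_{mr^2})\).
\end{remark}

\section{Evaluation and nonvanishing of the main terms}\label{sec:residues}

Let \(s_0\in\{1,\frac56,\frac34\}\). Exactly one polar line of
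Proposition~\ref{prop:FE} passes through \((s_0,\frac12)\). We compute the residue of
\(Z^\circ\) along that line in a region of convergence, and continue it to
\(w=\frac12\). In each case we find a number \(\mathcal R\), and linear forms \(\cL_p\) on
weights with \(\cL_p(J)\ne0\), such that
\[
\Res_{s=s_0}Z^\circ\left(s,\tfrac12;q,r,b\right)=\mathcal R\prod_{p\mid qrb}\frac{\cL_p(\Theta_p)}{\cL_p(J)} .
\]
The series \eqref{eq:sieve} converges uniformly on a small circle about \(s_0\), so we
may take residues term by term. Sum first over the triples whose prime factors lie below
a given bound, and then let the bound grow. By Lemma~\ref{lem:decomposition},
\begin{equation}\label{eq:principle}
\Res_{s=s_0}\mathcal A(s)=\mathcal R\prod_p\frac{\cL_p(W)}{\cL_p(J)} .
\end{equation}

\subsection{The residue at \texorpdfstring{\(s=1\)}{s=1}}

In \eqref{eq:Zhecke} only \(m=1\) has a pole, and the residue of \(\zeta_K^{(3)}\) is
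\(2\pi/(9\sqrt3)\). The product \(\prod_pJ^\vee(1)\) converges for \(s=1\) and
\(\tau>\frac13\). So we may take \(\cL_p(\Theta)=\Theta^\vee(1)\), and
\[
\Res_{s=1}\mathcal A(s)=\frac{2\pi}{9\sqrt3\,(1-3^{-3/2})}\prod_pW^\vee(1).
\]
Here \((1-p^{-3/2})W^\vee(1)\) equals \((1-p^{-1})^2(1+2p^{-1}-2p^{-5/2})\) if
\(\delta=1\), and \(1-p^{-2}\) if \(\delta=-1\). This is the stated value of \(C_3\).

\subsection{The residue at \texorpdfstring{\(s=\frac56\)}{s=5/6}}

Let \(\varrho\) be the multiplicative function whose value at the \(k\)-th power of any
prime \(p'\), including \(3\), is \(1\), \(p'^{-1/3}\) or \(0\) according as
\(k\equiv0,1,2\pmod3\). For rational \(m\ge1\) and primary \(d\), Patterson's formula
\cite{Pat1} reads
\[
\Res_{v=4/3}H_1(d^3m,v;1)=\rho_0\,\varrho(m),\qquad
\rho_0=\frac{(2\pi)^{5/3}}{8\cdot3^{3/2}\Gamma(\frac23)\zeta_K(2)};
\]
see \cite[Lemma 6.3]{DDFDS} and \cite[Sections 2.4 and 4.3]{Hong}. By \eqref{eq:raise},
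the residue of \(H_d(m,v;1)\) vanishes for \(d\ne1\).

The series \(Z^\circ\) equals \(\gamma(w)\) times the series \eqref{eq:C} with
\(\rho=\Psi=1\) and with \(m\) running over all positive integers. So its residue
vanishes for \(q>1\). For \(q=r=b=1\), the residue in \(v\) is
\begin{equation}\label{eq:res56}
\gamma(w)\rho_0\sum_{m\ge1}\varrho(m)m^{w-1}
=\gamma(w)\rho_0\frac{\zeta(3-3w)\zeta(\frac43-w)}{\zeta(\frac83-2w)},
\end{equation}
and \(\mathcal R\) is its value at \(w=\frac12\). For general \(r\) and \(b\), only the
Euler factors at \(p\mid rb\) change, in the way prescribed by \(\Theta_2\) and
\(\Theta_3\). We therefore need linear forms with \(\cL_p(E_k)=y^k\varrho(p^k)\) and
\(\cL_p(\Theta_1)=0\).

Write \(\Theta(x)/(1-y\bar x)=A_0'+A_1'\bar x+A_2'\bar x^2\), and put
\[
\cL_p(\Theta)=\frac{A_0'+p^{-1/3}A_1'+(1+\delta)p^{-1/6}\Theta(0)}{\prod_{\varpi\mid p}(1+N(\varpi)^{-1})}.
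\]
At our point \(\xi=p^{-1/3}\). In the proof of Lemma~\ref{lem:weights} we then have
\(\Omega_h=1+N(\varpi)^{-1}-N(\varpi)^{-h-1}\). The formulas given there show that
\(\cL_p(E_k)=y^k\varrho(p^k)\) and \((1+p^{-1})\cL_p(I)=2\cL_p(J)\), as required. Finally,
\[
\frac{\cL_p(W)}{\cL_p(J)}=\frac{1+p^{-5/6}+(1+\delta)(p^{-1}-p^{-5/2})}
{(1+p^{-5/6})\prod_{\varpi\mid p}(1+N(\varpi)^{-1})},
\]
and \eqref{eq:principle} gives the stated value of \(C_3'\).

\subsection{The residue at \texorpdfstring{\(s=\frac34\)}{s=3/4}}

The substitution \(*\) maps the line \(2s+w=2\) to the line \(w=1\). In
\(\mathcal S_1\), the pole at \(w=1\) comes only from \(\rho=1\) and \(n=1\). Its residue
is \(\frac23\prod_p\Theta_p(1)\), for each \(j\). When \(t=1/p\),
Lemma~\ref{lem:weights} gives
\[
J(1)=c_p\Bigl(1-\frac1p\Bigr)+\frac1p=\prod_{\varpi\mid p}\frac{1-N(\varpi)^{-1-3s}}{1-N(\varpi)^{-3s}} .
\]
In \eqref{eq:FE1}, applied to the type \((1,1,j)\), the coefficient of that same type is
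the mean \(\gamma^{(j)}(s)\) of \(\gamma_m(s)\) over the classes of \(m/3^j\) modulo
\(9\). Hence, on the line \(w=2-2s\), the function \((2s+w-2)Z^\circ(s,w;1,1,1)\) equals
\begin{equation}\label{eq:res34}
\frac23\cdot\frac{\sum_j3^{-jw}\gamma^{(j)}(s)}{1-3^{-3w}}\cdot
\frac{\zeta^{(3)}(2-2s)\,\zeta_K^{(3)}(3-3s)}{\zeta^{(3)}(2s)\,\zeta_K^{(3)}(4-3s)} .
\end{equation}
The number \(\mathcal R\) is one half of its value at \(s=\frac34\). By
\eqref{eq:heckeFE}, at that point
\[
\sum_j3^{-j/2}\gamma^{(j)}\left(\tfrac34\right)
=\frac{\sqrt{2\pi}\,\Gamma(\frac14)}{3^{1/4}\Gamma(\frac34)}\cdot\frac{4+3^{3/4}+4\sqrt3}9 .
\]

For the linear forms we take
\[
\cL_p(\Theta)=\Bigl(1-\frac1p\Bigr)\Bigl(\eta^2(A_1+A_2)
+\Bigl\langle\frac P{P^*}\bigl(A_0+\alpha\Theta(0)\bigr)\Bigr\rangle\Bigr),
\qquad P=1-\alpha u+\delta u^2 .
\]
If \(\delta=1\), the angle brackets denote the mean over \(\alpha=2,-1\) with
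probabilities \(\frac13,\frac23\). If \(\delta=-1\), then \(\alpha=0\). Since
\(\langle\alpha\rangle=0\) and \(t^*=1/p\), Lemma~\ref{lem:symmetry} gives
\[
\cL_p(J)=\frac{1-u^2}{1-u^{*2}}J^*(1),\qquad\cL_p(\Theta_1)=\Theta_1^*(1),\qquad
\cL_p(\Theta_i)=\eta^2\Theta_i^*(1)\quad(i=2,3).
\]
These are exactly the local factors of the residue of the right side of \eqref{eq:FE1},
after division by \(\cZ_\ft/Z_\ft\). So \eqref{eq:principle} applies. Moreover,
\(\cL_p(J)\) is the Euler factor at \(p\) of the zeta quotient in \eqref{eq:res34}.

With \(a=p^{-1/4}\), we have \(t=\eta^2=a^2\), \(u=a^3\) and \(u^*=a\). For \(W\) we have
\(A_k=t^k/(1-t^3)\). Substituting these values shows that
\[
\cL_p(W)\,(1-p^{-1/2})\prod_{\varpi\mid p}\bigl(1-N(\varpi)^{-3/4}\bigr)=U_p .
\]
Thus \eqref{eq:principle} gives the stated value of \(C_3''\).

The expression in braces in \eqref{eq:Up} is \(1+a^2+2a^3+2a^4+2a^5+O(a^6)\). Hence
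\(U_p=1+O(p^{-3/2})\) for all \(p\), and each \(U_p\) is visibly positive. The product of
the \(U_p\) therefore converges absolutely to a positive number. Both \(\zeta(\frac12)\)
and \(\zeta_K(\frac34)=\zeta(\frac34)L(\frac34,\chi_{-3})\) are negative, because
\(\zeta<0\) and \(L(\cdot,\chi_{-3})>0\) on \((0,1)\). So \(C_3''>0\), and the proof of
Theorem~\ref{thm:main} is complete.

\begin{remark}
Formulas \eqref{eq:res56} and \eqref{eq:res34} come from independent sources, namely
Patterson's theta coefficients and the Hecke functional equation. They can be compared at
\((s,w)=(\frac23,\frac23)\), where the two polar lines meet. Both give the value
\[
\frac{(2\pi)^{4/3}\,\Gamma(\frac13)\,\zeta(\frac23)}{72\,\Gamma(\frac23)\,\zeta(\frac43)\,\zeta_K(2)}
\]
for \((s+w-\frac43)(2s+w-2)Z^\circ(s,w;1,1,1)\) at that point.
\end{remark}

\end{document}
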